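\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pn}[thm]{Proposition}
\newdefinition{dn}{Definition}
\newproof{pf}{Proof}

\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\low}{\mathopen\downarrow}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\SSb}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\begin{frontmatter}

\title{Commutative Probabilistic Choice Excludes L-Domains and, if Idempotent, Forces Valuations}
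\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question is studied which Cartesian closed categories of continuous domains carry a monad for probabilistic choice, no matter how the monad is constructed. The monad is required to have an algebraic binary choice operation that is adequate for finite coin-tossing programs.

It is shown that if choice commutes with other computations, as it does in every commutative monad, then the category cannot consist of L-domains. So, there is no commutative probabilistic monad on Scott domains, and every category with such a monad consists of FS-domains. If choice is also idempotent, the probabilistic powerdomain of Jones and Plotkin is a retract of a Scott closed part of the monad; for affine monads it is even a quotient monad. Hence, a category closed under retracts and Scott closed subsets carries a monad with both laws if, and only if, it is closed under the probabilistic powerdomain. With a recent theorem of Chen, Kou and Lyu it follows that no category of algebraic domains, or of retracts of bifinite domains, carries one. In the last statement neither law can be omitted.
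\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec-intro}

In 1989, Jones and Plotkin~\cite{jp89,jo90} proposed to represent a random computation with results in a domain $D$ by a continuous valuation on $D$. Their probabilistic powerdomain $\VVV$ is a commutative monad on the continuous domains. However, it does not fit the domains that have a simple logical description. Scott's information systems~\cite{sc82} capture the algebraic bounded-complete domains, Hoofman's~\cite{ho93} the continuous ones, and Spreen's information systems with witnesses~\cite{sp21} all L-domains. None of these classes is closed under $\VVV$.

By Jung's classification~\cite{ju90}, every Cartesian closed category of pointed domains consists of L-domains or of FS-domains. Whether some nontrivial category of this kind is closed under $\VVV$ became known as the Jung--Tix problem~\cite{jt98}. It was solved in 2026. Chen, Kou and Lyu showed that the retracts of bifinite domains (RB-domains) are not closed under $\VVV$~\cite{ckl-rb}, and constructed a category that is~\cite{ckl-fva}. Xi, Shen and Zhao~\cite{xsz26} then proved closure for all pointed FS-domains.

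These results are about one particular monad. For the semantics of a programming language, any monad will do that respects termination probabilities and validates the expected program equations. There is therefore a long line of work that keeps the classical domains and replaces the valuations. Mislove~\cite{mi07} constructed discrete random variables over RB- and FS-domains. Goubault-Larrecq and Varacca~\cite{gv11}, Barker~\cite{ba16} and Mislove~\cite{mi16} studied random variables over bounded-complete domains. Di~Gianantonio and Edalat~\cite{de24} obtained commutative monads of random variables, but only after enriching Scott domains with partial equivalence relations. Other authors obtained commutative monads by giving up continuity of the domains~\cite{jlmz21}. The question behind this work is which Cartesian closed categories of domains carry \emph{some} probabilistic monad with the expected laws. It is the subject of the present paper.

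We consider an arbitrary strong monad $T$ with an algebraic choice operation $\oplus$. Adequacy is required only for finite programs that toss a coin and then stop or diverge. The coin may be biased, and no real coefficients, symmetry or associativity laws are assumed. Two laws are studied. Condition~(COM) says that a coin toss can be moved past another computation; it holds in every commutative monad. Condition~(IDEM) says that a toss whose outcome is ignored can be deleted. Our results are the following.
\begin{enumerate}
\item Condition~(COM) cannot be met on L-domains (Theorem~\ref{tm-L}).
\item Under both conditions, $\VVV D$ is a retract of a Scott closed subset of $TD$, for every $D$ (Theorem~\ref{tm-retract}). If $T$ is affine, $\VVV$ is a quotient monad of $T$ (Theorem~\ref{tm-affine}).
\item Consequently, under mild closure assumptions, a category carries a monad with both laws exactly if it is closed under $\VVV$ (Theorem~\ref{tm-class}). No category of algebraic domains or of RB-domains carries one (Theorem~\ref{tm-rb}).
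\end{enumerate}
For the classical categories, the existence of an adequate monad is thereby decided as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & bc-domains, L-domains & bifinite, RB-domains & FS-domains \\ \hline
(IDEM) & yes & yes & yes \\
(COM) & \textbf{no} & yes & yes \\
both & \textbf{no} & \textbf{no} & yes
\end{tabular}
\end{center}
The new entries are the negative ones. The positive entries come from \cite{xsz26} and from variants of known constructions.

Several ideas in the proofs are taken from earlier work. The configuration used for L-domains is the one by which $\VVV$ is known to leave the lattices~\cite{jo90,jt98}; Heckmann~\cite{he95} found that his lower bag domains do not preserve L-domains either. Determining an unknown element by its images under test functions is in the style of Plotkin's argument against distributive laws, reported in~\cite{vw06}. Jones~\cite{jo90} characterised her powerdomain as a free algebra. This yields maps out of it, provided that all laws of real convex combinations hold in the target. Here these laws are not available, and maps in both directions are needed. The map into $T$ is obtained from Elias' method~\cite{el72} of extracting randomness from a coin of unknown bias. The map out of $T$ rests on a sandwich theorem which combines the abstract Hahn--Banach argument of Rod\'e and K\"onig~\cite{ro78,ko87} with the regularisation used by Tix, Keimel and Plotkin~\cite{tkp09} for continuous cones. Bernstein polynomials are used as in the simulation of one coin by another~\cite{np05}.

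Section~\ref{sec-dom} collects the facts on domains and valuations that will be needed. Choice monads are introduced in Section~\ref{sec-choice}, and L-domains are treated in Section~\ref{sec-L}. In Section~\ref{sec-ret} the probabilistic powerdomain is recovered from the two laws, and in Section~\ref{sec-aff} the affine case is considered. The consequences for categories of domains are drawn in Section~\ref{sec-cat}, which also contains the examples showing that both laws are needed. A Conclusion follows.

\section{Domains and valuations: basic definitions and results}\label{sec-dom}

For unexplained notions and standard facts see \cite{aj94,gie03}. In this paper a \emph{domain} is a continuous dcpo with a least element $\bot$. Topological notions refer to the Scott topology, and $[D \to E]$ is the dcpo of continuous functions. A nonempty closed subset of a domain is a domain again. If $b \ll x$ in a domain, there is an open filter $U$ with $x \in U \subseteq \mathopen\uparrow b$. We write $\{\ast\}$ for the one-point domain and $\SSb$ for the lattice $\{\bot \sqsubset \top\}$.

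A domain is an \emph{L-domain} if any two elements below an element $z$ have a least upper bound in $\low z$. Bounded-complete domains (\emph{bc-domains}) are L-domains. A continuous function $g \colon D \to D$ is \emph{finitely separated} if there is a finite set $M$ such that for every $x$ there is some $k \in M$ with $g(x) \sqsubseteq k \sqsubseteq x$. In this case $g(x) \ll x$. A \emph{deflation} is a continuous function $g \sqsubseteq \id$ with finite image. A pointed dcpo is an \emph{FS-domain}, an \emph{RB-domain}, or \emph{bifinite}, respectively, if its identity is a directed supremum of finitely separated functions, of deflations, or of idempotent deflations. The algebraic FS-domains are the bifinite ones. Retracts of RB-domains are RB-domains. So are their nonempty closed subsets, as deflations restrict to them.

\begin{dn}
A \emph{category of domains} is a full subcategory $\bC$ of the category of domains and continuous functions that contains $\{\ast\}$ and a domain with more than one element, and is closed under isomorphisms, binary products and function spaces.
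\end{dn}

Up to closure under isomorphisms, these are the nontrivial Cartesian closed full subcategories. Examples are the categories $\mathbf{L}$ of L-domains and $\mathbf{FS}$ of FS-domains.

\begin{thm}[Jung~\cite{ju90}]\label{tm-jung}
Every category of domains is contained in $\mathbf{L}$ or in $\mathbf{FS}$.
\end{thm}

A \emph{valuation} on $D$ is a monotone function $\nu$ from the open sets to $[0,\infty)$ with $\nu(\emptyset) = 0$ and $\nu(U) + \nu(V) = \nu(U \cup V) + \nu(U \cap V)$. The members of the Boolean algebra generated by the open sets are the finite disjoint unions of sets $U \setminus V$ with open $V \subseteq U$. By the Smiley--Horn--Tarski theorem \cite[Section~IV-9]{gie03}, every valuation extends uniquely to a finitely additive measure on this algebra.

A valuation is \emph{continuous} if it preserves directed unions. For such $\nu$ and bounded continuous $h \geq 0$ one sets $\int h \, d\nu = \int_0^\infty \nu(\set{x}{h(x) > a})\, da$. This integral is linear and continuous in both arguments, and on domains it satisfies Fubini's theorem~\cite{jo90}.

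The \emph{probabilistic powerdomain} $\VVV D$ consists of the continuous valuations with $\nu(D) = 1$. Order and directed suprema are pointwise. It is a domain with least element $\delta_\bot$, and the \emph{simple} valuations, i.e.\ the finite convex combinations of point valuations $\delta_x$, form a basis \cite{jo90,ed95}. With unit $x \mapsto \delta_x$ and extension $f^\dagger(\nu)(U) = \int f(x)(U)\, d\nu(x)$, $\VVV$ is a commutative monad.

\begin{thm}\label{tm-2026}
\begin{enumerate}
\item\label{tm-2026-1} \textup{(Chen, Kou, Lyu~\cite{ckl-rb})} $\VVV(\SSb \times \SSb)$ is not an RB-domain.
\item\label{tm-2026-2} \textup{(Xi, Shen, Zhao~\cite{xsz26})} If $D$ is an FS-domain, so is $\VVV D$.
\end{enumerate}
\end{thm}

The first statement will be used only in Theorem~\ref{tm-rb}, and the second only in Corollary~\ref{cor-fs}.

\section{Choice monads}\label{sec-choice}

In this section we say what is meant by a monad for probabilistic choice. Let $\bC$ be a category of domains.

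A \emph{monad} on $\bC$ assigns to each $D \in \bC$ a domain $TD \in \bC$ and a continuous function $\eta \colon D \to TD$, and to each $f \in [D \to TE]$ an extension $f^\dagger \in [TD \to TE]$, such that $f \mapsto f^\dagger$ is continuous and
\[
\eta^\dagger = \id, \qquad f^\dagger \circ \eta = f, \qquad (g^\dagger \circ f)^\dagger = g^\dagger \circ f^\dagger .
\]
These are the strong monads on $\bC$, as used in Moggi's semantics of computational effects~\cite{mo91}. For $f \in [D \to E]$ set $Tf = (\eta \circ f)^\dagger$. The monad is \emph{commutative} if for all $h \in [D \times D' \to TE]$, $s \in TD$ and $t \in TD'$,
\[
(\lambda x.\, (\lambda y.\, h(x,y))^\dagger(t))^\dagger(s) = (\lambda y.\, (\lambda x.\, h(x,y))^\dagger(s))^\dagger(t).
\]
It is \emph{affine} if $\eta(\ast)$ is the only element of $T\{\ast\}$, and \emph{subaffine} if it is the greatest one.

\begin{dn}\label{dn-choice}
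A \emph{choice monad} is a monad together with a continuous operation $\oplus \colon TD \times TD \to TD$, for each $D \in \bC$, such that for all $f \in [D \to TE]$ and $s, t \in TD$,
\[
f^\dagger(s \oplus t) = f^\dagger(s) \oplus f^\dagger(t).
\]
\end{dn}

Thus, $\oplus$ is an algebraic operation in the sense of Plotkin and Power~\cite{pp03}. The computation $s \oplus t$ tosses a coin and continues with $s$ or with $t$. We extend $\oplus$ to functions pointwise and consider the following conditions, for all $f, g \in [D \to TE]$ and $t \in TD$:
\begin{gather}
(f \oplus g)^\dagger(t) = f^\dagger(t) \oplus g^\dagger(t), \tag{COM}\label{com} \\
t \oplus t = t. \tag{IDEM}\label{idem}
\end{gather}
They are the instances, for the coin, of the two principles on which the synthetic approaches to probability of Kock~\cite{ko12} and Fritz~\cite{fr20} are based: independent computations may be reordered, and unused ones may be discarded.

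It remains to express that $\oplus$ is probabilistic. A \emph{coin program} is a finite term built with $\oplus$ from the constants $\zero$ (divergence) and $\one$ (success). Its probability of success, for a coin of bias $r \in [0,1]$, is given by
\[
\prob_r(\zero) = 0, \quad \prob_r(\one) = 1, \quad \prob_r(P \oplus Q) = r\, \prob_r(P) + (1-r)\, \prob_r(Q).
\]
If $E \in \bC$ and an element $\one \in TE$ are fixed, and $\zero$ is read as the least element of $TE$, every coin program has a value $\sem{P} \in TE$.

\begin{dn}\label{dn-adeq}
A choice monad is \emph{adequate} if there are $E \in \bC$, $\one \in TE$ and $p \in (0,1)$ such that for all coin programs $P$ and $Q$,
\[
\sem{P} \sqsubseteq \sem{Q} \Longrightarrow \prob_p(P) \le \prob_p(Q).
\]
\end{dn}

This is a small part of the usual inequational adequacy of a denotational semantics. In a call-by-value model one takes $E = \{\ast\}$ and $\one = \eta(\ast)$.

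\begin{lem}\label{lem-med}
Let $T$ be a choice monad.
\begin{enumerate}
\item\label{lem-med-1} If $T$ is commutative, Condition~(\ref{com}) holds.
\item\label{lem-med-2} If Condition~(\ref{com}) holds, then for all $a, b, c, d \in TD$,
\begin{equation}\label{eq-med}
(a \oplus b) \oplus (c \oplus d) = (a \oplus c) \oplus (b \oplus d).
\end{equation}
\end{enumerate}
\end{lem}
\begin{pf}
(\ref{lem-med-1}) Apply commutativity to the evaluation function $D \times [D \to TE] \to TE$ and the elements $t$ and $\eta(f) \oplus \eta(g)$.

(\ref{lem-med-2}) Apply (\ref{com}) to the two projections $TD \times TD \to TD$ and to $t = \eta(a,b) \oplus \eta(c,d)$.
\end{pf}

\begin{lem}\label{lem-V}
If $\bC$ is closed under $\VVV$, then $\VVV$ with $\mu \oplus \nu = (\mu + \nu)/2$ is an adequate, affine and commutative choice monad on $\bC$ that satisfies Condition~(\ref{idem}).
\end{lem}
\begin{pf}
Only adequacy has to be checked. Choose $E \in \bC$ and $x \in E$ with $x \neq \bot$, and let $\one = \delta_x$. Then $\sem{P}(E \setminus \{\bot\}) = \prob_{1/2}(P)$.
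\end{pf}

Up to the end of Section~\ref{sec-aff}, let $T$ be an adequate choice monad on $\bC$ satisfying Condition~(\ref{com}), and let $E$, $\zero$, $\one$ and $p$ be as in Definition~\ref{dn-adeq}. Note that $\zero \neq \one$. For $x, y \in TE$ set
\[
m(x,y) = (\zero \oplus x) \oplus (y \oplus \zero), \qquad w = m(\one, \zero).
\]
By (\ref{eq-med}), $m(x,y) = m(y,x)$. This is von Neumann's way of getting two equally likely events out of a biased coin. The element $w$ is the value of a coin program with probability of success $r(1-r)$.

For an open subset $U$ of $D \in \bC$, let $\chi_U \colon D \to TE$ have value $\one$ on $U$ and $\zero$ elsewhere. For $t \in TD$ write
\[
t(U) = \chi_U^\dagger(t).
\]
The function $t \mapsto t(U)$ is continuous, preserves $\oplus$, and maps $\eta(x)$ to $\chi_U(x)$.

\section{L-domains}\label{sec-L}

We will now see that a single local least upper bound forces two coin programs with different probabilities to have the same value.

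\begin{lem}\label{lem-L}
Let $D = TE \times TE$. Then $TD$ is not an L-domain.
\end{lem}
\begin{pf}
Let $z$, $a$, $b$ and $u$, respectively, be the images under $\eta$ of $(\zero,\zero)$, $(\one,\zero)$, $(\zero,\one)$ and $(\one,\one)$. Then $z \sqsubseteq a, b \sqsubseteq u$. For $s, t \in TD$ set $n(s,t) = (z \oplus s) \oplus (t \oplus z)$. This operation is monotone and, by (\ref{eq-med}), symmetric. Hence,
\[
n(a,z),\ n(b,z) \ \sqsubseteq\ n(a,b),\ n(u,z) \ \sqsubseteq\ n(u,u).
\]
Assume that $TD$ is an L-domain, and let $s$ be the least upper bound of the first two elements in $\low n(u,u)$. Then
\[
n(a,z),\ n(b,z) \ \sqsubseteq\ s \ \sqsubseteq\ n(a,b),\ n(u,z).
\]

Consider the open sets $A = \set{(x,y)}{x \neq \zero}$ and $B = \set{(x,y)}{y \neq \zero}$, and let $o = m(\zero,\zero)$. Both $n(a,z)$ and $n(u,z)$ have value $w$ on $A$ and on $A \cup B$. Both $n(b,z)$ and $n(u,z)$ have value $w$ on $B$. Both $n(a,z)$ and $n(a,b)$ have value $o$ on $A \cap B$ and on $\emptyset$. It follows that
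\[
s(A) = s(B) = s(A \cup B) = w, \qquad s(A \cap B) = s(\emptyset) = o.
\]
As $m$ is symmetric, we have
\[
(\chi_\emptyset \oplus \chi_A) \oplus (\chi_B \oplus \chi_\emptyset) = (\chi_\emptyset \oplus \chi_{A \cup B}) \oplus (\chi_{A \cap B} \oplus \chi_\emptyset).
\]
Apply the extensions of both sides to $s$. With Condition~(\ref{com}) we obtain that
\[
(o \oplus w) \oplus (w \oplus o) = (o \oplus w) \oplus (o \oplus o).
\]
These are the values of coin programs with probabilities of success $2p^2(1-p)^2$ and $p^2(1-p)^2$, respectively, which contradicts adequacy.
\end{pf}

Together with Theorem~\ref{tm-jung} this gives the first main result.

\begin{thm}\label{tm-L}
Let $\bC$ be a category of domains that carries an adequate choice monad satisfying Condition~(\ref{com}). Then $\bC$ is not contained in $\mathbf{L}$, and hence is contained in $\mathbf{FS}$. In particular, no category of L-domains, of bc-domains, or of continuous lattices carries an adequate commutative choice monad.
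\end{thm}

By the equivalences in \cite{sp21}, the same is true of information systems with witnesses, and of the information systems of Scott and Hoofman. With Theorem~\ref{tm-2026}(\ref{tm-2026-2}) and Lemma~\ref{lem-V} we moreover have:

\begin{cor}\label{cor-fs}
$\mathbf{FS}$ is the largest category of domains that carries an adequate commutative choice monad.
\end{cor}

\section{Recovering the probabilistic powerdomain}\label{sec-ret}

In this section and the next, $T$ is assumed to satisfy Condition~(\ref{idem}) as well. We first compare finite trees of choices. Then a real-valued functional on $\low \one$ is constructed. Finally, both are used to pass from computations to valuations and back.

\subsection{Trees}

A \emph{tree} of depth $N$ over a set $X$ is a function $\tau \colon \{\sL,\sR\}^N \to X$. If $X = TD$, its value $\val(\tau)$ is its only label in case $N = 0$, and
\[
\val(\tau) = \val(\lambda v.\, \tau(\sL v)) \oplus \val(\lambda v.\, \tau(\sR v))
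\]
otherwise. For $M \geq N$ let $\tau^M$ be the tree of depth $M$ with $\tau^M(vv') = \tau(v)$. By Condition~(\ref{idem}), $\val(\tau^M) = \val(\tau)$. Let $B_{N,j}$ be the set of words of length $N$ with exactly $j$ letters $\sL$.

The next lemma belongs to the theory of medial groupoids, for which see Je\v{z}ek and Kepka~\cite{jk81}. We include a proof.

\begin{lem}\label{lem-perm}
Let $\pi$ be a permutation of $\{\sL,\sR\}^N$ that preserves each set $B_{N,j}$. Then $\val(\tau \circ \pi) = \val(\tau)$, for all trees $\tau$ of depth $N$ over $TD$.
\end{lem}
\begin{pf}
The permutations that leave all values unchanged form a group $G_N$. We use induction on $N$. The case $N \le 1$ is trivial, and the case $N = 2$ is (\ref{eq-med}). Let $N \geq 3$ and $0 < j < N$. By the induction hypothesis, $G_N$ contains every transposition of two words in $B_{N,j}$ with the same first letter. So, it suffices to find in $G_N$ one transposition of words in $B_{N,j}$ with different first letters.

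By (\ref{eq-med}), $G_N$ contains the involution $\kappa$ that exchanges $\sL\sR v$ and $\sR\sL v$, for all $v$, and fixes the other words. If $j \geq 2$, there are words $\sL\sL v$ and $\sL\sR v'$ in $B_{N,j}$. Conjugating their transposition by $\kappa$ gives the transposition of $\sL\sL v$ and $\sR\sL v'$. If $j = 1$, then $N - j \geq 2$, and the same argument applies with $\sL$ and $\sR$ interchanged.
\end{pf}

For a tree $\tau$ of depth $N$ over a domain $D \in \bC$ and $0 \le j \le N$ set
\[
[\tau] = \val(\eta \circ \tau) \in TD, \qquad \tau_j = \frac{1}{|B_{N,j}|} \sum_{v \in B_{N,j}} \delta_{\tau(v)} \in \VVV D .
\]
Whatever the bias of the coin, $\tau_j$ is the distribution of the result, given that $j$ tosses have shown $\sL$.

\begin{lem}\label{lem-hall}
Let $\tau$ and $\theta$ be trees of depth $N$ over $D$ with $\tau_j \sqsubseteq \theta_j$, for all $j$. Then $[\tau] \sqsubseteq [\theta]$.
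\end{lem}
\begin{pf}
Let $S \subseteq B_{N,j}$, and let $S'$ be the set of all $v' \in B_{N,j}$ such that $\tau(v) \sqsubseteq \theta(v')$, for some $v \in S$. The set
\[
U = D \setminus \bigcup \set{\low \theta(v')}{v' \in B_{N,j} \setminus S'}
\]
is open and contains $\tau(S)$. Hence, $|S| \le |B_{N,j}|\, \tau_j(U) \le |B_{N,j}|\, \theta_j(U) \le |S'|$. By Hall's marriage theorem there is thus a permutation $\pi$ preserving each $B_{N,j}$ such that $\tau(v) \sqsubseteq \theta(\pi(v))$, for all $v$. Now apply Lemma~\ref{lem-perm} and the monotonicity of $\eta$ and $\oplus$.
\end{pf}

\begin{lem}\label{lem-bern}
Let $P$ and $Q$ be coin programs with $\prob_r(P) < \prob_r(Q)$, for all $r \in [0,1]$. Then $\sem{P} \sqsubseteq \sem{Q}$.
\end{lem}
\begin{pf}
For every sufficiently large $M$ we can turn $P$ and $Q$ into trees of depth $M$ over $\{\zero,\one\}$ by repeatedly replacing a leaf $x$ with $x \oplus x$. This changes neither values nor probabilities. Let $a_j$ and $b_j$, respectively, be the numbers of words in $B_{M,j}$ labelled with $\one$ in the two trees. Then
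\[
\prob_r(Q) - \prob_r(P) = \sum_{j=0}^M (b_j - a_j)\, r^j (1-r)^{M-j}.
\]
By P\'olya's theorem \cite[Section~2.24]{hlp52}, a polynomial that is positive on $[0,1]$ has positive coefficients with respect to the basis $(r^j(1-r)^{M-j})_{j \le M}$, once $M$ is large enough. For such $M$ we have $a_j \le b_j$, for all $j$, and the statement follows with Lemma~\ref{lem-perm}.
\end{pf}

\subsection{Expectations}

Let $K = \low \one \subseteq TE$. This is a domain with least element $\zero$ and greatest element $\one$. By Condition~(\ref{idem}) it is closed under $\oplus$.

\begin{dn}
Let $r \in [0,1]$. A function $h \colon K \to \RR$ is \emph{$r$-convex} if
\[
h(x \oplus y) \le r\, h(x) + (1-r)\, h(y),
\]
for all $x, y \in K$, and \emph{$r$-affine} if equality always holds. An \emph{$r$-expectation} is a monotone $r$-affine function $\phi$ with $\phi(\zero) = 0$ and $\phi(\one) = 1$.
\end{dn}

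We need an $r$-expectation with $0 < r < 1$ that is continuous, i.e.\ preserves directed suprema. The starting point is the function
\[
q_r(x) = \inf \set{\prob_r(P)}{P \text{ is a coin program with } x \sqsubseteq \sem{P}}.
\]
It is monotone and $r$-convex, and $q_r(\zero) = 0$.

\begin{lem}\label{lem-pos}
There are $r \in (0,1)$ and $b \ll w$ in $K$ such that $q_r(b) > 0$.
\end{lem}
\begin{pf}
Assume the contrary. Since $q_r(w) \le r(1-r)$, we then have $q_r(b) = 0$, for all $b \ll w$ and all $r \in [0,1]$.

Choose $N \geq 1$ with $p^N + (1-p)^N < p(1-p)$. Let $Q$ be the coin program that tosses $N$ times and succeeds exactly if all outcomes agree, and let $\varepsilon = 2^{-N}$. Then $\prob_r(Q) = r^N + (1-r)^N \geq 2\varepsilon$, for all $r$.

Let $b \ll w$. By compactness of $[0,1]$ there are coin programs $P_1, \ldots, P_k$ with $b \sqsubseteq \sem{P_i}$, for all $i$, such that for each $r$ there is some $i$ with $\prob_r(P_i) < \varepsilon$. Let $C$ be a common Lipschitz constant of the polynomials $r \mapsto \prob_r(P_i)$ on $[0,1]$, and choose $M$ with $C/(2\sqrt{M}) < \varepsilon$. For $0 \le j \le M$ choose $i(j)$ with $\prob_{j/M}(P_{i(j)}) < \varepsilon$.

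Let $P$ be the program that tosses $M$ times and continues with $P_{i(j)}$ if $j$ tosses have shown $\sL$. By Condition~(\ref{idem}), $b \sqsubseteq \sem{P}$. Moreover, as the binomial distribution has variance at most $M/4$,
\[
\prob_r(P) \le \varepsilon + C \sum_{j=0}^M \binom{M}{j} r^j (1-r)^{M-j} \Bigl| \frac{j}{M} - r \Bigr| \le \varepsilon + \frac{C}{2\sqrt{M}} < \prob_r(Q),
\]
for all $r \in [0,1]$. With Lemma~\ref{lem-bern} it follows that $b \sqsubseteq \sem{Q}$.

As $Q$ does not depend on $b$, we obtain that $w \sqsubseteq \sem{Q}$. By adequacy, $p(1-p) \le p^N + (1-p)^N$, contrary to the choice of $N$.
\end{pf}

\begin{lem}\label{lem-sand}
Let $r \in (0,1)$ and $c \in \RR$. Let $U$ be an open filter of $K$ containing $w$, and let $q \colon K \to \RR$ be monotone and $r$-convex with $q \geq c$ on $U$. Then there is a continuous $r$-affine function $\psi \le q$ with $\psi \geq c$ on $U$.
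\end{lem}
\begin{pf}
Let $\HHH$ be the set of monotone $r$-convex functions $h \le q$ with $h \geq c$ on $U$. For $h \in \HHH$ and $\gamma = r(1-r)$ we have
\[
c \le h(w) \le \gamma\, q(\one) + (1 - \gamma)\, h(\zero).
\]
So, the functions in $\HHH$ are uniformly bounded below, and the pointwise infimum of a nonempty chain in $\HHH$ belongs to $\HHH$. By Zorn's lemma, $\HHH$ has a minimal element $\psi$. Note that $\inf \psi(U) = c$, as otherwise a positive constant could be subtracted. We now apply minimality three more times.

First, let $h_1(x) = \sup \set{\psi(y)}{y \ll x}$. Then $h_1 \le \psi$. The function $h_1$ is continuous by the interpolation law, and $h_1 \geq c$ on $U$ as $U$ is open. If $z \ll x \oplus y$, then by continuity of $\oplus$ there are $x' \ll x$ and $y' \ll y$ with $z \sqsubseteq x' \oplus y'$. Hence, $\psi(z) \le r\, h_1(x) + (1-r)\, h_1(y)$, which shows that $h_1$ is $r$-convex. Thus, $\psi = h_1$ is continuous.

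Next, observe that $U$ is closed under $\oplus$. Indeed, $u, u' \in U$ have a lower bound $v \in U$, and $v = v \oplus v \sqsubseteq u \oplus u'$. Let
\[
h_2(y) = \frac{\inf_{u \in U} \psi(u \oplus y) - rc}{1-r}.
\]
This function is monotone, and $h_2 \geq c$ on $U$. Since $\psi$ is $r$-convex and $\inf \psi(U) = c$, we have $h_2 \le \psi$. By (\ref{eq-med}),
\[
\psi((u \oplus u') \oplus (y \oplus y')) \le r\, \psi(u \oplus y) + (1-r)\, \psi(u' \oplus y').
\]
Taking the infimum over $u, u' \in U$ shows that $h_2$ is $r$-convex. Thus, $h_2 = \psi$, and therefore
\begin{equation}\label{eq-half}
\psi(u \oplus y) \geq rc + (1-r)\, \psi(y) \qquad (u \in U,\ y \in K).
\end{equation}

Finally, fix $y \in K$ and let
\[
h_3(x) = \frac{\psi(x \oplus y) - (1-r)\, \psi(y)}{r}.
\]
Again, $h_3$ is monotone and $h_3 \le \psi$. By (\ref{eq-half}), $h_3 \geq c$ on $U$. Moreover, $h_3$ is $r$-convex, because $(x \oplus x') \oplus y = (x \oplus y) \oplus (x' \oplus y)$, by (\ref{idem}) and (\ref{eq-med}). Hence, $h_3 = \psi$. As $y$ was arbitrary, $\psi$ is $r$-affine.
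\end{pf}

\begin{pn}\label{pn-exp}
For some $r \in (0,1)$ there is a continuous $r$-expectation on $K$.
\end{pn}
\begin{pf}
Let $r$ and $b$ be as in Lemma~\ref{lem-pos}, and let $U$ be an open filter with $w \in U \subseteq \mathopen\uparrow b$. Apply Lemma~\ref{lem-sand} to $q_r$ and $c = q_r(b)$. The resulting function satisfies $\psi(\zero) \le 0 < c \le \psi(\one)$. So, $(\psi - \psi(\zero))/(\psi(\one) - \psi(\zero))$ is as required.
\end{pf}

It is not claimed that $r = p$. If $\oplus$ is symmetric, both numbers are $1/2$.

\subsection{The retraction}\label{ssec-ret}

Fix $r \in (0,1)$ and a continuous $r$-expectation $\phi$. For $D \in \bC$ let $! \colon D \to \{\ast\}$ be the unique function, and set
\[
T^\circ D = \set{t \in TD}{(T!)(t) \sqsubseteq \eta(\ast)}.
\]
This is a closed subset of $TD$ that contains all $\eta(x)$. By Condition~(\ref{idem}) it is closed under $\oplus$. It may be thought of as the set of computations of total weight at most one. If $T$ is subaffine, $T^\circ D = TD$.

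\begin{lem}\label{lem-add}
Let $t \in T^\circ D$. Then $f^\dagger(t) \in K$, for all $f \in [D \to K]$. Moreover, for $\Lambda_t(f) = \phi(f^\dagger(t))$ the following statements hold:
\begin{enumerate}
\item\label{lem-add-1} $\Lambda_t(f)$ is continuous in $t$ and in $f$, and $\Lambda_t(\chi_\emptyset) = 0$.
\item\label{lem-add-2} If for each $x \in D$ the pairs $(f(x), g(x))$ and $(f'(x), g'(x))$ agree up to order, then $\Lambda_t(f) + \Lambda_t(g) = \Lambda_t(f') + \Lambda_t(g')$.
\end{enumerate}
\end{lem}
\begin{pf}
For $k \in TE$ let $\hat{k} \colon \{\ast\} \to TE$ have value $k$. By the monad laws, the constant function on $D$ with value $k$ has the extension $\hat{k}^\dagger \circ T!$, which maps $t$ below $k$. With $k = \one$ it follows that $f^\dagger(t) \in K$, and with $k = \zero$ that $t(\emptyset) = \zero$. Statement~(\ref{lem-add-1}) is now obvious.

By Condition~(\ref{com}), $m(f,g)^\dagger(t) = m(f^\dagger(t), g^\dagger(t))$, where $m(f,g)$ is defined pointwise. Hence,
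\[
\Lambda_t(m(f,g)) = r(1-r)\, (\Lambda_t(f) + \Lambda_t(g)).
\]
Under the assumption in (\ref{lem-add-2}) we have $m(f,g) = m(f',g')$.
\end{pf}

For $t \in T^\circ D$ define
\[
\rho_D(t)(U) = \phi(t(U)) \quad \text{for open } U \neq D, \qquad \rho_D(t)(D) = 1.
\]

\begin{lem}\label{lem-rho}
$\rho_D \colon T^\circ D \to \VVV D$ is a continuous function such that $\rho_D(\eta(x)) = \delta_x$ and $\rho_D(s \oplus t) = r\, \rho_D(s) + (1-r)\, \rho_D(t)$.
\end{lem}
\begin{pf}
By Lemma~\ref{lem-add}, $U \mapsto \Lambda_t(\chi_U)$ is a continuous valuation with values in $[0,1]$. The only open set containing $\bot$ is $D$. Thus, a union of open sets is $D$ only if one of them is. Raising the value at $D$ to $1$ therefore gives a continuous valuation again. The other properties follow from those of $\phi$ and of $t \mapsto t(U)$.
\end{pf}

In particular, for every tree $\tau$ of depth $N$ over $D$,
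\begin{equation}\label{eq-rhotree}
\rho_D([\tau]) = \sum_{j=0}^N \binom{N}{j} r^j (1-r)^{N-j}\, \tau_j .
\end{equation}

Let us turn to the opposite direction. For $\nu \in \VVV D$ and $\lambda \in [0,1]$ write $\lambda \cdot \nu = \lambda \nu + (1-\lambda) \delta_\bot$. The valuations $\lambda \cdot \sigma$ with $\lambda < 1$ and simple $\sigma \ll \nu$ form a directed set with supremum $\nu$.

\begin{lem}\label{lem-round}
Let $\sigma \in \VVV D$ be simple and $\lambda < 1$. For all sufficiently large $M$ there is a tree $\theta$ of depth $M$ over $D$ such that $\theta_0 = \theta_M = \delta_\bot$ and
\[
\lambda \cdot \sigma \sqsubseteq \theta_j \sqsubseteq \sigma \qquad (0 < j < M).
\]
\end{lem}
\begin{pf}
Let $\sigma = \sum_{x \in F} a_x \delta_x$ with all $a_x > 0$, and let $M$ be so large that $1/M \le (1-\lambda) a_x$, for all $x \in F$. For $0 < j < M$ and $x \in F$, label $\lfloor a_x |B_{M,j}| \rfloor$ words of $B_{M,j}$ with $x$. Label all remaining words with $\bot$. Since $|B_{M,j}| \geq M$, the proportion of words assigned to $x$ in the first step lies between $\lambda a_x$ and $a_x$. The words labelled in the second step do not contribute to any open set other than $D$.
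\end{pf}

For $\nu \in \VVV D$ let $\AAA(\nu)$ be the set of trees $\tau$ over $D$ such that $\tau_j \ll \nu$, for all $j$.

\begin{lem}\label{lem-dir}
The set $\set{[\tau]}{\tau \in \AAA(\nu)}$ is a directed subset of $T^\circ D$.
\end{lem}
\begin{pf}
It is contained in $T^\circ D$ and contains $\eta(\bot)$. Let $\tau, \tau' \in \AAA(\nu)$. There are $\lambda < 1$ and a simple $\sigma \ll \nu$ such that all $\tau_i$ and all $\tau'_i$ are below $\lambda \cdot \sigma$. Let $\theta$ be as in Lemma~\ref{lem-round}, with $M$ at least the depths of $\tau$ and $\tau'$. Then $\theta \in \AAA(\nu)$. By symmetry it suffices to show that $[\tau] \sqsubseteq [\theta]$.

Let $N$ be the depth of $\tau$. All words in $B_{N,i}$ have the same number of extensions in $B_{M,j}$. So, $(\tau^M)_j$ is a convex combination of $\tau_0, \ldots, \tau_N$. For $0 < j < M$ it follows that $(\tau^M)_j \sqsubseteq \lambda \cdot \sigma \sqsubseteq \theta_j$. Moreover, $(\tau^M)_0 = \tau_0$ and $(\tau^M)_M = \tau_N$ are point valuations with value at most $\lambda < 1$ on $D \setminus \{\bot\}$. Hence, both are $\delta_\bot$. With Lemma~\ref{lem-hall} we obtain that $[\tau] = [\tau^M] \sqsubseteq [\theta]$.
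\end{pf}

We can therefore define
\[
\iota_D(\nu) = \bigsqcup \set{[\tau]}{\tau \in \AAA(\nu)}.
\]

\begin{lem}\label{lem-iota}
$\iota_D \colon \VVV D \to T^\circ D$ is continuous, and $\rho_D \circ \iota_D = \id$.
\end{lem}
\begin{pf}
$\AAA(\nu)$ grows with $\nu$. By the interpolation law, $\AAA(\bigsqcup S) = \bigcup_{\nu \in S} \AAA(\nu)$, for every directed set $S$. Thus, $\iota_D$ is continuous.

By (\ref{eq-rhotree}), $\rho_D([\tau]) \sqsubseteq \nu$, for all $\tau \in \AAA(\nu)$. As $\rho_D$ is continuous, $\rho_D(\iota_D(\nu)) \sqsubseteq \nu$. Conversely, let $\sigma \ll \nu$ be simple and $\lambda < 1$. For large $M$ the tree $\theta$ of Lemma~\ref{lem-round} is in $\AAA(\nu)$. Hence, again by (\ref{eq-rhotree}),
\[
\rho_D(\iota_D(\nu))(U) \geq \rho_D([\theta])(U) \geq (1 - r^M - (1-r)^M)\, \lambda\, \sigma(U),
\]
for all open $U$. Let $M$ tend to infinity and take the supremum over $\lambda$ and $\sigma$. Since $0 < r < 1$, it follows that $\nu \sqsubseteq \rho_D(\iota_D(\nu))$.
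\end{pf}

Taken together, the results of this section give the following theorem.

\begin{thm}\label{tm-retract}
Let $T$ be an adequate choice monad on a category of domains $\bC$ that satisfies Conditions~(\ref{com}) and (\ref{idem}). Then, for every $D \in \bC$, the probabilistic powerdomain $\VVV D$ is a retract of the closed subset $T^\circ D$ of $TD$. The retraction maps $\eta(x)$ to $\delta_x$ and turns $\oplus$ into a convex combination with fixed positive weights. If $T$ is subaffine, $\VVV D$ is a retract of $TD$.
\end{thm}

\section{Affine monads}\label{sec-aff}

We will now show that for affine monads the retraction can be chosen so as to preserve the whole monad structure. In addition to the previous assumptions, let $T$ be affine and $\SSb \in \bC$.

The extension of a constant function is then constant, with the same value. Since $\eta \colon \SSb \to T\SSb$ lies between the constant functions with values $\eta(\bot)$ and $\eta(\top)$, these are the least and the greatest element of $T\SSb$. Let $g \colon \SSb \to TE$ map $\bot$ to $\zero$ and $\top$ to $\one$. Then $g^\dagger$ is monotone, preserves $\oplus$, and maps $\eta(\bot)$ to $\zero$ and $\eta(\top)$ to $\one$. So, adequacy also holds with respect to $\SSb$ and $\eta(\top)$. We may therefore assume that
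\[
E = \SSb, \qquad \zero = \eta(\bot), \qquad \one = \eta(\top), \qquad K = T\SSb .
\]
For this $K$ choose $r$ according to Proposition~\ref{pn-exp}. The set $\EEE$ of all $r$-expectations is a compact convex subset of $[0,1]^K$, with the usual product topology.

\begin{lem}\label{lem-ext}
Some extreme point of $\EEE$ is a continuous function.
\end{lem}
\begin{pf}
Let $\phi_0 \in \EEE$ be continuous. As $\phi_0(w) = r(1-r) > 0$, there is an open filter $U$ containing $w$ with $\inf \phi_0(U) > 0$. The function $F(\phi) = \inf \phi(U)$ is upper semicontinuous on $\EEE$. Since $U$ is a filter and expectations are monotone, $F$ preserves convex combinations. Hence, $F$ attains a maximum $c$, and the maximisers form a closed face $\EEE_0$ of $\EEE$. Note that $0 < c \le r(1-r) < 1$.

Well-order $K$. Starting from $\EEE_0$, pass for each $x \in K$ in turn to the set of those $\phi$ for which $\phi(x)$ is least, and take intersections at limit stages. All sets obtained are nonempty closed faces, and their intersection consists of one function $\phi$. It is an extreme point of $\EEE$. By construction, no other member of $\EEE_0$ is pointwise below it.

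By Lemma~\ref{lem-sand} there is a continuous $r$-affine $\psi \le \phi$ with $\psi \geq c$ on $U$. Let $a = \psi(\zero)$ and $b = \psi(\one)$, so that $a \le 0 < c \le b \le 1$. Then $(\psi - a)/(b - a) \in \EEE$, and hence $(c-a)/(b-a) \le c$. This means that
\[
c(1-b) + (-a)(1-c) \le 0 .
\]
Both summands are nonnegative. Thus, $a = 0$ and $b = 1$. It follows that $\psi \in \EEE_0$ and therefore $\phi = \psi$.
\end{pf}

From now on let $\phi$ be such an extreme point, and let $\Lambda_t$ and $\rho_D$ be defined from it as in Section~\ref{ssec-ret}. Since $T$ is affine, $\rho_D(t)(U) = \phi(t(U))$ holds for $U = D$ as well.

For $s, x, y \in K$ with $x \sqsubseteq y$ let $s\langle x, y\rangle = g^\dagger(s)$, where $g \colon \SSb \to K$ maps $\bot$ to $x$ and $\top$ to $y$. Then $s\langle x,x\rangle = x$ and $s\langle \zero,\one\rangle = s$. By Condition~(\ref{com}),
\begin{equation}\label{eq-lin}
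s\langle x \oplus x', y \oplus y'\rangle = s\langle x,y\rangle \oplus s\langle x',y'\rangle .
\end{equation}
The next proof follows the classical argument that pure states of commutative algebras are multiplicative~\cite{ka51}.

\begin{lem}\label{lem-mult}
$\phi(s\langle \zero, x\rangle) = \phi(s)\, \phi(x)$, for all $s, x \in K$.
\end{lem}
\begin{pf}
With (\ref{eq-lin}) and the symmetry of $m$ we obtain that
\begin{align*}
m(s\langle \zero,x\rangle, s\langle x,\one\rangle) &= s\langle m(\zero,x), m(x,\one)\rangle \\
&= s\langle m(\zero,x), m(\one,x)\rangle = m(s,x).
\end{align*}
Applying $\phi$ shows that $\phi = \phi_1 + \phi_2$, where
\[
\phi_1(x) = \phi(s\langle \zero,x\rangle), \qquad \phi_2(x) = \phi(s\langle x,\one\rangle) - \phi(s).
\]
Both functions are monotone and $r$-affine, and they vanish at $\zero$. Their values at $\one$ are $\phi(s)$ and $1 - \phi(s)$. If $\phi(s) \in \{0,1\}$, one of them is zero and we are done. Otherwise, $\phi$ is a proper convex combination of the expectations $\phi_1/\phi(s)$ and $\phi_2/(1 - \phi(s))$. As $\phi$ is extreme, $\phi_1 = \phi(s)\, \phi$.
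\end{pf}

\begin{lem}\label{lem-int}
For all $t \in TD$ and $f \in [D \to K]$,
\[
\Lambda_t(f) = \int \phi \circ f \, d\rho_D(t).
\]
\end{lem}
\begin{pf}
Let $\nu = \rho_D(t)$. For $h \in [D \to K]$ and open $U$ let $h|U$ agree with $h$ on $U$ and be $\zero$ elsewhere. By Lemma~\ref{lem-add}, $\nu_h(U) = \Lambda_t(h|U)$ defines a valuation. We extend $\nu$ and all $\nu_h$ to the Boolean algebra generated by the open sets. If $h$ is constant with value $k$, then $(h|U)^\dagger(t) = t(U)\langle \zero, k\rangle$, by the monad laws. So, by Lemma~\ref{lem-mult}, $\nu_h = \phi(k)\, \nu$ in this case.

We claim that $\nu_h(C) \le \nu_{h'}(C)$ whenever $h \sqsubseteq h'$ on a member $C$ of the Boolean algebra. It suffices to consider $C = U \setminus V$ with open $V \subseteq U$. Let $\tilde{h}$ be $\one$ on $V$, agree with $h$ on $C$, and be $\zero$ outside $U$. This function is continuous, as the preimage of a nonempty proper open set $O$ is $V \cup (U \cap h^{-1}(O))$. At each point, the values of $\tilde{h}$ and $h|V$ agree up to order with those of $h|U$ and $\chi_V$. By Lemma~\ref{lem-add}(\ref{lem-add-2}) we thus have
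\[
\nu_h(C) = \Lambda_t(h|U) - \Lambda_t(h|V) = \Lambda_t(\tilde{h}) - \nu(V),
\]
from which the claim follows.

By Theorem~\ref{tm-L}, $K$ is an FS-domain. Let $(g_i)$ be a directed family of finitely separated functions on $K$ with supremum $\id$, and set $f_i = g_i \circ g_i \circ f$. Then $f$ is the directed supremum of the $f_i$. Fix $i$, and let $M$ be a finite separating set for $g_i$. For each $x$ there is some $k \in M$ with $f_i(x) \sqsubseteq k \sqsubseteq g_i(f(x)) \ll f(x)$. Thus, $D$ is covered by the sets
\[
\set{x \in D}{f_i(x) \sqsubseteq k \ll f(x)} \qquad (k \in M),
\]
each of which is the intersection of a closed and an open set. Shrink them to a partition $(C_k)_{k \in M}$ of $D$ within the Boolean algebra, and let $S = \sum_k \phi(k)\, \nu(C_k)$. By the claim, and by the definition of the integral, respectively,
\[
\Lambda_t(f_i) \le S \le \Lambda_t(f), \qquad \int \phi \circ f_i \, d\nu \le S \le \int \phi \circ f \, d\nu .
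\]
Hence, $\Lambda_t(f_i) \le \int \phi \circ f\, d\nu$ and $\int \phi \circ f_i\, d\nu \le \Lambda_t(f)$. Now take the supremum over $i$.
\end{pf}

\begin{thm}\label{tm-affine}
Let $\bC$ be a category of domains containing $\SSb$, and let $T$ be an adequate affine choice monad on $\bC$ that satisfies Conditions~(\ref{com}) and (\ref{idem}). Then $\VVV$ is a quotient monad of $T$: there are retractions $\rho_D \colon TD \to \VVV D$, for $D \in \bC$, such that for all $x \in D$ and $f \in [D \to TD']$,
\[
\rho_D(\eta(x)) = \delta_x, \qquad \rho_{D'} \circ f^\dagger = (\rho_{D'} \circ f)^\dagger \circ \rho_D .
\]
\end{thm}
\begin{pf}
Because of Lemmas~\ref{lem-rho} and \ref{lem-iota} only the last equation is left. For $t \in TD$ and open $U \subseteq D'$ we obtain with Lemma~\ref{lem-int} that
\[
\rho_{D'}(f^\dagger(t))(U) = \Lambda_t(\chi_U^\dagger \circ f) = \int \rho_{D'}(f(x))(U) \, d\rho_D(t)(x).
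\]
\end{pf}

\section{Categories of domains with probabilistic choice}\label{sec-cat}

We return to the question raised in the Introduction.

\subsection{Monads with both laws}

\begin{thm}\label{tm-class}
Let $\bC$ be a category of domains that is closed under retracts. Then the following statements are equivalent:
\begin{enumerate}
\item\label{tm-class-1} $\bC$ is closed under the probabilistic powerdomain.
\item\label{tm-class-2} $\bC$ carries an adequate, affine and commutative choice monad satisfying Condition~(\ref{idem}).
\item\label{tm-class-3} $\bC$ carries an adequate subaffine choice monad satisfying Conditions~(\ref{com}) and (\ref{idem}).
\end{enumerate}
If $\bC$ is also closed under nonempty closed subsets, the word ``subaffine'' can be omitted in (\ref{tm-class-3}).
\end{thm}
\begin{pf}
Statement~(\ref{tm-class-1}) implies (\ref{tm-class-2}) by Lemma~\ref{lem-V}, and (\ref{tm-class-2}) implies (\ref{tm-class-3}) by Lemma~\ref{lem-med}(\ref{lem-med-1}). The remaining implication and the last assertion follow from Theorem~\ref{tm-retract}.
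\end{pf}

For the next result no closure assumption is needed.

\begin{thm}\label{tm-rb}
Let $\bC$ be a category of domains that consists of algebraic domains, or of RB-domains. Then no adequate choice monad on $\bC$ satisfies both Conditions~(\ref{com}) and (\ref{idem}).
\end{thm}
\begin{pf}
Assume that $T$ is such a monad. If the objects of $\bC$ are algebraic, they are bifinite, by Theorem~\ref{tm-L}. So, in both cases they are RB-domains. Every domain with more than one element has $\SSb$ as a retract. Hence, $\SSb \times \SSb$ is a retract of some $D \in \bC$, and $\VVV(\SSb \times \SSb)$ is a retract of $\VVV D$. By Theorem~\ref{tm-retract}, the latter is a retract of a closed subset of the RB-domain $TD$. Thus, $\VVV(\SSb \times \SSb)$ is an RB-domain, contradicting Theorem~\ref{tm-2026}(\ref{tm-2026-1}).
\end{pf}

\subsection{Monads with one law}

As we will see now, each of the two conditions by itself can be met on algebraic domains. Let $I$ be the ideal completion of the chain of dyadic rationals in $[0,1]$. It is an algebraic lattice, and the arithmetic mean extends to a continuous idempotent operation on it.

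\begin{pn}\label{pn-idem}
Every category of domains containing $I$ carries an adequate choice monad satisfying Condition~(\ref{idem}).
\end{pn}
\begin{pf}
Take the continuation monad $TD = [[D \to I] \to I]$, with $\eta(x)(h) = h(x)$ and $f^\dagger(t)(h) = t(\lambda x.\, f(x)(h))$. Let $\oplus$ be the pointwise mean. It is idempotent and preserved by all $f^\dagger$. Let $E = \{\ast\}$ and $\one = \eta(\ast)$. For the greatest function $h \colon E \to I$ we have $\sem{P}(h) = \low \prob_{1/2}(P)$, which gives adequacy.
\end{pf}

The second monad records how often the coin has been tossed. It is a variant of Varacca's indexed valuations~\cite{vw06} and of Mislove's discrete random variables~\cite{mi07}.

\begin{pn}\label{pn-com}
The categories of bifinite domains and of RB-domains carry an adequate commutative choice monad.
\end{pn}
\begin{pf}
Let $TD$ be the set of all sequences $\nu = (\nu_n)_{n \geq 0}$ of integer-valued continuous valuations on $D$ with
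\[
\|\nu\| = \sum_n 2^{-n} \nu_n(D) \le 1 .
\]
With the componentwise order this is a pointed dcpo. Set $\eta(x) = (\delta_x, 0, 0, \ldots)$ and
\[
f^\dagger(\nu)_n(U) = \sum_{i+j=n} \int f(x)_j(U) \, d\nu_i(x), \qquad \mu \oplus \nu = (0, \mu_0 + \nu_0, \mu_1 + \nu_1, \ldots).
\]
For bounded integer-valued $h$, the integral $\int h\, d\nu_i = \sum_{k \geq 0} \nu_i(\set{x}{h(x) > k})$ is an integer. Moreover, $\|f^\dagger(\nu)\| = \sum_i 2^{-i} \int \|f(x)\| \, d\nu_i(x) \le 1$. So, $f^\dagger$ is well defined. Continuity, the monad laws and commutativity follow termwise from the corresponding properties of valuations, since addition of indices is associative and commutative. As $f^\dagger$ is additive and commutes with the shift of sequences, it preserves $\oplus$. For $E = \{\ast\}$ and $\one = \eta(\ast)$ we have $\|\sem{P}\| = \prob_{1/2}(P)$. Hence, $T$ is adequate.

Finally, let $g$ be a deflation on $D$ and $N \geq 0$. The function
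\[
\nu \mapsto (\nu_0 \circ g^{-1}, \ldots, \nu_N \circ g^{-1}, 0, 0, \ldots)
\]
is continuous and below the identity, and it is idempotent if $g$ is. Its image is finite, because $\nu_n(g^{-1}(U))$ lies in $\{0, \ldots, 2^n\}$ and depends only on $U \cap g(D)$. If $g$ runs through a directed family with supremum $\id$, and $N$ through the natural numbers, these functions form a directed family with supremum $\id$. Thus, $T$ preserves both kinds of domains.
\end{pf}

\section{Conclusion}\label{sec-conc}

The difficulties in combining probabilistic choice with function spaces are usually stated as properties of the probabilistic powerdomain. The results of this paper show that they are shared by every monad validating two program equations. Reordering a coin toss and another computation already rules out L-domains, and with them information systems with witnesses. If unused tosses can be deleted as well, the probabilistic powerdomain reappears inside the monad as a retract, and algebraic domains and RB-domains are ruled out too. For categories closed under retracts and closed subsets, finding any monad with both laws is therefore the same problem as closure under valuations.

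The theorems concern categories in which all Scott continuous functions are morphisms. They show that some change of setting, such as the partial equivalence relations of \cite{de24}, is necessary for a commutative probabilistic semantics based on Scott domains. They do not cover categories with fewer morphisms. In particular, the function $\chi_{A \cup B}$ in the proof of Lemma~\ref{lem-L} is a parallel disjunction, which is not stable. Whether L-domains with stable functions carry an adequate commutative choice monad is left open.

\end{document}
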